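\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ul}{\mathrm{ul}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{\textbf{A short proof of the quantitative estimates in almost periodic homogenization of parabolic systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the five main theorems of Geng and Shi on parabolic systems with almost periodic, time-dependent coefficients: the interior and boundary H\"older estimates, the convergence rate in $L^2$, and the large-scale interior and boundary Lipschitz estimates. All five follow from one inequality, which compares local averages of the flux and the gradient of an arbitrary solution. The proof uses energy estimates and the classical theory for constant coefficients. The errors are linear in the modulus of almost periodicity $\rho$. As a result, the rate is explicit for every almost periodic matrix, and the Lipschitz estimates need only $\int_1^\infty\rho(R)\,dR/R<\infty$.
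\end{abstract}

\section{Introduction}

The aim of this paper is to simplify the quantitative homogenization theory developed by Geng and Shi \cite{GShi} for the operators $\partial_t+\cL_\e$, where
\[
\cL_\e=-\dv(A^\e\nabla),\qquad A^\e(x,t)=A(x/\e,t/\e^2),\qquad \e>0 .
\]
The matrix $A=(a_{ij}^{\alpha\beta})$ is real and continuous on $\R^{d+1}$, and for some $\mu>0$,
\begin{equation}\label{ell}
A\xi\cdot\xi\ge\mu|\xi|^2,\qquad |A\xi|\le\mu^{-1}|\xi|\qquad\text{for all }\xi\in\R^{m\times d}.
\end{equation}
It is also uniformly almost periodic, that is,
\begin{equation}\label{rho}
\rho(R)=\sup_{Y\in\R^{d+1}}\ \inf_{|Z|\le R}\|A(\cdot+Y)-A(\cdot+Z)\|_{L^\infty(\R^{d+1})}\to0\quad\text{as }R\to\infty .
\end{equation}
These hypotheses are in force in all statements. They imply that $A$ is uniformly continuous, so the infimum in \eqref{rho} is attained. For $0<\gamma\le1$ put
\[
\omega_\gamma(\e)=\inf_{R\ge1}\min\big\{1,\ \rho(R)+(\e R)^\gamma\big\}.
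\]
This function is nondecreasing and tends to $0$ with $\e$. We write $\cL_0=-\dv(\hat A\nabla)$ for the homogenized operator, and $\Omega_T=\Omega\times(0,T)$, $S_T=\partial\Omega\times(0,T)$. The remaining notation is collected at the end of this section.

The first two theorems are the uniform H\"older estimates. Our numbering agrees with that of \cite{GShi}.

\begin{theorem}\label{T1}
Let $0<\alpha<1$, and let $u_\e$ be a weak solution of $(\partial_t+\cL_\e)u_\e=F+\dv f$ in $Q_{2R}=Q_{2R}(X_0)$. Then
\[
\|u_\e\|_{\Lambda^{\alpha,\alpha/2}(Q_R)}\le CR^{-\alpha}\Big(\fint_{Q_{2R}}|u_\e|^2\Big)^{1/2}
+C\sup_{\substack{X\in Q_R\\0<r<R}}r^{1-\alpha}\Big(\fint_{Q_r(X)}|f|^2+r^2|F|^2\Big)^{1/2},
\]
where $C=C(d,m,\alpha,A)$.
\end{theorem}

\begin{theorem}\label{T2}
Let $0<\alpha,\eta<1$ and let $\Omega$ be a bounded $C^{1,\eta}$ domain. Suppose that $u_\e\in L^2(0,T;H^1(\Omega))$ solves $(\partial_t+\cL_\e)u_\e=F+\dv f$ in $\Omega_T$ with zero initial data and $u_\e=g$ on $S_T$, where $g(\cdot,0)=0$. Extend $F$ and $f$ by zero. Then
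\[
\|u_\e\|_{\Lambda^{\alpha,\alpha/2}(\Omega_T)}\le C\|g\|_{X^\alpha(S_T)}
+C\sup_{\substack{X\in\Omega_T\\0<r<\diam\Omega}}\Big\{r^{1-\alpha}\Big(\fint_{\Omega_r(X)}|f|^2\Big)^{1/2}+r^{2-\alpha}\fint_{\Omega_r(X)}|F|\Big\},
\]
where $C=C(d,m,\alpha,A,\Omega,T)$.
\end{theorem}

Next comes the convergence rate.

\begin{theorem}\label{T3}
Let $\Omega$ be a bounded Lipschitz domain and $F\in L^2(\Omega_T)$. Let $u_\e,u_0\in L^2(0,T;H^1(\Omega))$ solve $(\partial_t+\cL_\e)u_\e=F$ and $(\partial_t+\cL_0)u_0=F$ in $\Omega_T$ with the same initial-Dirichlet data. Then
\[
\|u_\e-u_0\|_{L^2(\Omega_T)}\le C\,\omega_\gamma(\e)\big\{\|\nabla u_0\|_{L^2(\Omega_T)}+\|F\|_{L^2(\Omega_T)}\big\},
\]
where $\gamma\in(0,1)$ and $C$ depend only on $d,m,\mu$ and $\Omega$.
\end{theorem}

\begin{remark}
For $\e\le1$ we have $\omega_\gamma(\e)\le C_\gamma\{\rho(\e^{-1/2})+1/\log(2/\e)\}$, and the modulus in braces depends only on $A$. Thus Theorem \ref{T3} contains \cite[Theorem 1.3]{GShi}, where $\Omega$ is $C^{1,1}$ and the right-hand side includes the $L^2(0,T;H^2(\Omega))$ norm of $u_0$. Remark \ref{half} shows that one may take $\gamma=1/2$ in $C^{1,1}$ domains. Up to a constant, $\omega_{1/2}$ is no larger than the modulus constructed in \cite{GShi}.
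\end{remark}

For the large-scale Lipschitz estimates we add the Dini condition
\begin{equation}\label{dini}
\int_1^\infty\rho(R)\,\frac{dR}{R}\le D_0<\infty .
\end{equation}

\begin{theorem}\label{T5}
Assume \eqref{dini} and let $p>d+2$. If $u_\e$ is a weak solution of $(\partial_t+\cL_\e)u_\e=F$ in $Q_R=Q_R(X_0)$, then for $\e\le r<R$,
\[
\Big(\fint_{Q_r}|\nabla u_\e|^2\Big)^{1/2}\le C\Big\{\Big(\fint_{Q_R}|\nabla u_\e|^2\Big)^{1/2}+R\Big(\fint_{Q_R}|F|^p\Big)^{1/p}\Big\},
\]
where $C=C(d,m,\mu,p,D_0)$.
\end{theorem}

\begin{theorem}\label{T6}
Assume \eqref{dini} and let $p>d+2$. Let $\Omega$ be a bounded $C^{1,\eta}$ domain, $0<\eta<1$, and let $X_0\in\partial\Omega\times\R$. If $u_\e$ is a weak solution of $(\partial_t+\cL_\e)u_\e=F$ in $\Omega_R=\Omega_R(X_0)$ with $u_\e=g$ on $\Delta_R$, then for $\e\le r<R\le1$,
\[
\Big(\fint_{\Omega_r}|\nabla u_\e|^2\Big)^{1/2}\le C\Big\{\Big(\fint_{\Omega_R}|\nabla u_\e|^2\Big)^{1/2}+R\Big(\fint_{\Omega_R}|F|^p\Big)^{1/p}+R^{-1}\|g\|_{C^{1+\eta}(\Delta_R)}\Big\},
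\]
where $C=C(d,m,\mu,\eta,p,D_0,\Omega)$.
\end{theorem}

\begin{remark}
In \cite{GShi} the last two theorems assume $\rho(R)\le C_0(\log R)^{-N}$ for a certain $N>3$. Condition \eqref{dini} allows every $N>1$.

We have made explicit three points that are tacit in \cite{GShi}. The Lipschitz constants depend on the decay of $\rho$, as they do in the proof given there. In Theorem \ref{T2} the left-hand side is infinite unless $g(\cdot,0)=0$. Finally, the constant in that theorem must depend on $T$, as the example $g=t^{(1+\alpha)/2}$ shows.
\end{remark}

Uniform estimates in periodic homogenization go back to Avellaneda and Lin \cite{AL}. For periodic parabolic systems see \cite{GS15,GS17}, and for random ones \cite{ABM,Lau}. Qualitative homogenization of almost periodic parabolic operators is due to Zhikov, Kozlov and Ole\u{\i}nik \cite{ZKO}.

For almost periodic elliptic systems, Shen \cite{Shen} bounded the approximate correctors in terms of $\rho$ and obtained convergence rates. Armstrong and Shen \cite{AS} then proved Lipschitz estimates under logarithmic decay of $\rho$, using the excess-decay method of \cite{ASm}. Refinements appear in \cite{AGK,SZ}. Recently Niu, Wang, Xu and Zhuge \cite{NWXZ} proved Lipschitz estimates for elliptic equations with H\"older continuous quasiperiodic coefficients and arbitrary frequencies. That result neither contains nor follows from the ones above.

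The only earlier proof of the five theorems that we know is that of \cite{GShi}, which follows the plan of \cite{Shen,AS}. It constructs correctors as formal Fourier series, proves H\"older estimates by compactness, and builds fundamental solutions and Green functions for $\partial_t+\cL_\e$. It then bounds approximate correctors and flux correctors in $L^\infty$ and inserts them in a two-scale expansion. Meyers' estimate and an excess-decay iteration finish the argument. Of these tools we keep only the approximate corrector, and we estimate it only in $L^2$.

Our proof has three steps.
\begin{enumerate}
\item We test the equations of a solution $u$ and of an adjoint approximate corrector against each other. This shows that averages of $(A^\e-\hat A)\nabla u$ at scale $r$ have relative size $\omega_1(\e/r)$ (Theorem \ref{flux}). The same inequality identifies $\hat A$, so convergence of the correctors is never needed.
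\item Duality with the constant-coefficient problem turns this into a convergence rate in any bounded open set where Hardy's inequality holds (Theorem \ref{comp}). This class is closed under finite intersections, so interior and boundary cylinders are treated together.
\item We compare $u$ with a constant-coefficient solution at each dyadic scale and sum the differences (Lemma \ref{iter}). The resulting recursion gives all four regularity theorems.
\end{enumerate}

Several ideas are borrowed. Lemma \ref{solv} is the weighted estimate of \cite{PY}, also used in \cite{Shen,GShi}. The comparison of translates in Lemma \ref{corr} comes from \cite{Shen}, and \cite{SZ} contains an $L^2$ version for elliptic systems. The first step is a quantitative form of Tartar's method of oscillating test functions \cite{MT}. Its conclusion resembles the coarse-graining inequalities of Armstrong and Kuusi \cite{AK}. Duality is a familiar route to $L^2$ rates \cite{Sus,GS17}, and testing with a small power of the distance to the boundary goes back to Ne\v{c}as \cite{Nec}. The summation in the third step is the device of Wang's proof of the Schauder estimates \cite{Wang}. It replaces the excess decay in the scheme of \cite{ASm}.

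We now fix the notation. For $X=(x,t)$ let $|X|_*=\max\{|x|,|t|^{1/2}\}$ and
\[
Q_r(X)=B(x,r)\times(t-r^2,t),\quad \Omega_r(X)=Q_r(X)\cap(\Omega\times\R),\quad \Delta_r(X)=Q_r(X)\cap(\partial\Omega\times\R).
\]
When the center is understood, we write $\|u\|_r=(\fint_{\Omega_r}|u|^2)^{1/2}$. We set
\begin{gather*}
\|u\|_{\Lambda^{\alpha,\alpha/2}}=\sup_{X\ne Y}\frac{|u(X)-u(Y)|}{|X-Y|_*^\alpha},\qquad
\|g\|_{X^\alpha}=\|\nabla_{\tan}g\|_{\Lambda^{\alpha,\alpha/2}}+\sup_{x,\,t\ne s}\frac{|g(x,t)-g(x,s)|}{|t-s|^{(1+\alpha)/2}},\\
\|g\|_{C^{1+\eta}(\Delta_r)}=\|g\|_{L^\infty(\Delta_r)}+r\|\nabla_{\tan}g\|_{L^\infty(\Delta_r)}+r^{1+\eta}\|g\|_{X^\eta(\Delta_r)} .
\end{gather*}
Two solutions in $D\times(T_0,T_1)$ have the same initial-Dirichlet data if their difference lies in $L^2(T_0,T_1;H^1_0(D))$ and vanishes at $t=T_0$.

\section{The function space $W$ and classical estimates}\label{S2}

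This section lists the standard facts that we use. None of them involves homogenization.

Let $W$ be the space of $\phi\in L^2(\R;H^1(\R^d))$ with $\partial_t\phi\in L^2(\R;H^{-1}(\R^d))$, with its natural norm. Integration by parts in time is valid in $W$ \cite{LM}, and
\begin{equation}\label{W}
\sup_t\|\phi(\cdot,t)\|_{L^2(\R^d)}\le C\|\phi\|_W,\qquad
\|\phi(\cdot+Z)-\phi\|_{L^2(\R^{d+1})}\le C|Z|_*\|\phi\|_W .
\end{equation}
The second bound is clear for a shift in space. For a shift $\tau$ in time, interpolate between the bounds $|\tau|\|\phi\|_W$ in $L^2H^{-1}$ and $2\|\phi\|_W$ in $L^2H^1$.

Let $\cA$ be any measurable matrix satisfying \eqref{ell}, and consider
\begin{equation}\label{gen}
\partial_tu-\dv(\cA\nabla u)=F+\dv f .
\end{equation}
If $D$ is open with $\diam D\le2r$, then \eqref{gen} has a unique solution in $D\times(T_0,T_1)$ with zero initial-Dirichlet data, and
\begin{equation}\label{energy}
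\|\nabla u\|_{L^2}+r^{-1}\|u\|_{L^2}\le C\{\|f\|_{L^2}+r\|F\|_{L^2}\}.
\end{equation}

For local estimates, $\Omega$ is either $\R^d$ or a bounded $C^{1,\eta}$ domain, and cylinders are centered in $\overline\Omega\times\R$. When $\Omega$ is bounded we take $r\le1$. In both cases $|\Omega_r|\approx r^{d+2}$. Put $b(r)=\|f\|_r+r\|F\|_r$. A solution of \eqref{gen} in $\Omega_r$ satisfies the Caccioppoli and Poincar\'e inequalities
\begin{alignat}{2}
\|\nabla u\|_{r/2}&\le C\{r^{-1}\|u\|_r+b(r)\}&\qquad&\text{if }u=0\text{ on }\Delta_r,\label{cacc}\\
\Big\|u-\fint_{Q_r}u\Big\|_r&\le Cr\{\|\nabla u\|_r+b(r)\}&&\text{if }\Delta_r=\emptyset.\label{poin}
\end{alignat}
Extending $u$ by zero and using Poincar\'e's inequality at each fixed time, we also have
\begin{equation}\label{poin2}
\|u\|_r\le Cr\|\nabla u\|_{2r}\qquad\text{if }\Delta_r\ne\emptyset\text{ and }u=0\text{ on }\Delta_{2r}.
\end{equation}

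We use two consequences of classical Schauder theory; see \cite{Sch,DZ} for systems and \cite{Lie} for the heat equation. First, let $A^0$ be a constant elliptic matrix. If $\partial_tv=\dv(A^0\nabla v)$ in $\Omega_r$ and $v=g$ on $\Delta_r$, then
\begin{equation}\label{schauder}
\|\nabla v\|_{L^\infty(\Omega_{r/2})}+\|v\|_{\Lambda^{1,1/2}(\Omega_{r/2})}\le Cr^{-1}\{\|v\|_r+\|g\|_{C^{1+\eta}(\Delta_r)}\},
\end{equation}
where $C$ depends only on $d,m,\eta,\Omega$ and the ellipticity of $A^0$. Second, let $\Omega$ be bounded, $g\in X^\alpha(S_T)$ and $g(\cdot,0)=0$. Then the heat equation in $\Omega_T$ with lateral data $g$ and zero initial data has a solution $z$, and
\begin{equation}\label{heatg}
\|z\|_{\Lambda^{1,1/2}(\Omega_T)}\le C(\alpha,\Omega,T)\|g\|_{X^\alpha(S_T)}.
\end{equation}

Finally, every bounded Lipschitz domain $D$ satisfies Hardy's inequality \cite{Nec}:
\begin{equation}\label{hardy}
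\|\phi/\delta\|_{L^2(D)}\le H\|\nabla\phi\|_{L^2(D)}\quad\text{for }\phi\in H_0^1(D),\qquad\delta(x)=\dist(x,\partial D).
\end{equation}
The constant $H$ is invariant under dilation. If $D_1$ and $D_2$ satisfy \eqref{hardy}, then so does $D_1\cap D_2$, with constant $H_1+H_2$, because $\delta=\min\{\delta_1,\delta_2\}$ there. Hence all the sets $\Omega\cap B(x,r)$ satisfy \eqref{hardy} with a single constant.

\section{Approximate correctors and the flux estimate}

In this section we prove the inequality on which the paper rests. Constants depend only on $d,m$ and $\mu$. Write $\|G\|_\ul=\sup_X\|G\|_{L^2(Q_1(X))}$.

\begin{lemma}\label{solv}
Let $\cA$ satisfy \eqref{ell} and let $\|G\|_\ul<\infty$. The system
\[
\psi-\partial_t\psi-\dv(\cA\nabla\psi)=\dv G\quad\text{in }\R^{d+1}
\]
has a unique solution with $\|\psi\|_\ul+\|\nabla\psi\|_\ul<\infty$, and this quantity is at most $C\|G\|_\ul$.
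\end{lemma}

\begin{proof}
Let $\sigma(X)=\exp(-\kappa|X-X_0|)$, so that $|\nabla\sigma|,|\partial_t\sigma|\le\kappa\sigma$. Any solution in the stated class has $\sigma^{1/2}\psi\in W$, so we may test with $\sigma\psi$. For small $\kappa$ the terms containing derivatives of $\sigma$ are absorbed, and
\begin{equation}\label{weight}
\int\sigma(|\psi|^2+|\nabla\psi|^2)\le C\int\sigma|G|^2 .
\end{equation}
Since $X_0$ is arbitrary, this gives the bound and uniqueness. For existence, solve in $W$ with the $L^2$ data $G\mathbf 1_{\{|X|<n\}}$. By \eqref{weight} these solutions converge in the weighted norm, and the limit satisfies \eqref{weight} for every $X_0$.
\end{proof}

Fix $\e>0$ and $e\in\R^{m\times d}$ with $|e|=1$. By Lemma \ref{solv}, we may define the adjoint approximate corrector $\psi$ and its flux $q$ by
\begin{equation}\label{psi}
\psi-\partial_t\psi-\dv q=0,\qquad q=(A^\e)^*(e+\nabla\psi)\qquad\text{in }\R^{d+1},
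\end{equation}
and $\|\psi\|_\ul+\|\nabla\psi\|_\ul+\|q\|_\ul\le C$.

\begin{lemma}\label{corr}
There is a constant $\bar q\in\R^{m\times d}$ such that
\[
\|\psi\|_\ul\le C\omega_1(\e)\qquad\text{and}\qquad\Big|\int(q-\bar q)\cdot\phi\Big|\le C\omega_1(\e)\|\phi\|_W
\]
for every $\phi\in W$ supported in a cylinder of radius $1$.
\end{lemma}

\begin{proof}
Put $\cA=(A^\e)^*$ and write $\psi^Y=\psi(\cdot+Y)$. Let $R\ge1$ with $h=\e R\le1$. Given $Y$, \eqref{rho} provides $Z$ with $|Z|_*\le h$ and $\|\cA^Y-\cA^Z\|_{L^\infty}\le\rho(R)$. Since
\[
q^Y-q^Z=\cA^Y\nabla(\psi^Y-\psi^Z)+(\cA^Y-\cA^Z)(e+\nabla\psi^Z),
\]
Lemma \ref{solv} gives $\|\psi^Y-\psi^Z\|_\ul+\|q^Y-q^Z\|_\ul\le C\rho(R)$.

By \eqref{psi}, the product of $\psi$ with a cutoff function at unit scale has $W$ norm at most $C$. Hence \eqref{W} yields
\[
\|\psi^Z-\psi\|_\ul\le Ch,\qquad\Big|\int(q^Z-q)\cdot\phi\Big|=\Big|\int q\cdot(\phi^{-Z}-\phi)\Big|\le Ch\|\phi\|_W .
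\]
Adding these bounds and taking the infimum over $R$, we obtain for every $Y$
\begin{equation}\label{osc}
\|\psi^Y-\psi\|_\ul\le C\omega_1(\e),\qquad\Big|\int(q^Y-q)\cdot\phi\Big|\le C\omega_1(\e)\|\phi\|_W .
\end{equation}
Here we also used that both bounds are trivial with $1$ in place of $\omega_1(\e)$.

Now average $(\psi^Y,q^Y)$ over $|Y|<n$. Since $\|\psi\|_\ul+\|q\|_\ul\le C$, these averages are bounded, and their oscillation on any fixed compact set is $O(1/n)$. A subsequence therefore converges locally uniformly to a constant $(\bar\psi,\bar q)$. Averaging \eqref{psi} gives $\bar\psi=\partial_t\bar\psi+\dv\bar q=0$, and averaging \eqref{osc} gives the lemma.
\end{proof}

\begin{theorem}\label{flux}
There is a constant matrix $\hat A$, with $\hat A\xi\cdot\xi\ge\mu|\xi|^2$ and $|\hat A\xi|\le\mu^{-3}|\xi|$, that has the following property. Let $(\partial_t+\cL_\e)u=F$ in $Q=Q_r(X)$. Let $\zeta\in C_0^\infty(Q)$ satisfy $r^{j+2k}|\nabla^j\partial_t^k\zeta|\le1$ for $j\le2$, $k\le1$. Then
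\begin{equation}\label{key}
\Big|\fint_Q\zeta\,(A^\e-\hat A)\nabla u\Big|\le C\omega_1(\e/r)\Big(\fint_Q|\nabla u|^2+r^2|F|^2\Big)^{1/2}.
\end{equation}
\end{theorem}

We shall mostly use an integrated form of \eqref{key}. Fix $0\le\zeta_0\in C_0^\infty(Q_1(0))$ with $\int\zeta_0=1$, and let
\[
K_rE(x,t)=\int\zeta_0(y,s)E(x+ry,t+r^2s)\,dy\,ds .
\]
Suppose that $u$ is a solution in $U$, and let $U^r=\{X:Q_r(X)\subset U\}$. Squaring \eqref{key} and integrating in $X$ gives
\begin{equation}\label{key2}
\big\|K_r[(A^\e-\hat A)\nabla u]\big\|_{L^2(U^r)}\le C\omega_1(\e/r)\{\|\nabla u\|_{L^2(U)}+r\|F\|_{L^2(U)}\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{flux}]
\emph{Step 1.} We first prove \eqref{key} with $\hat A$ replaced by a matrix $\bar A(\e/r)$ that is independent of $X$, $u$ and $\zeta$.

By dilation let $r=1$. Define $\bar A=\bar A(\e)$ by $\bar A^*e=\bar q$, where $e$ runs through the standard basis. Subtract from $u$ its mean over $Q$. By \eqref{poin} and the equation,
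\[
\|u\|_{L^2(Q)}+\|u\otimes\nabla\zeta\|_W\le CN,\qquad N=\|\nabla u\|_{L^2(Q)}+\|F\|_{L^2(Q)} .
\]
Test \eqref{psi} with $\zeta u$, and the equation of $u$ with $\zeta\psi$:
\begin{align*}
\int\zeta\,\psi\cdot u-\langle\partial_t\psi,\zeta u\rangle+\int\zeta A^\e\nabla u\cdot(e+\nabla\psi)+\int q\cdot(u\otimes\nabla\zeta)&=0,\\
\langle\partial_tu,\zeta\psi\rangle+\int\zeta A^\e\nabla u\cdot\nabla\psi+\int A^\e\nabla u\cdot(\psi\otimes\nabla\zeta)&=\int\zeta F\cdot\psi .
\end{align*}
Integration by parts gives
\[
\langle\partial_t\psi,\zeta u\rangle+\langle\partial_tu,\zeta\psi\rangle=-\int u\cdot\psi\,\partial_t\zeta,\qquad
\int\zeta\bar A\nabla u\cdot e=-\int\bar q\cdot(u\otimes\nabla\zeta).
\]
Subtracting the two tested equations, we find
\begin{align*}
\int\zeta(A^\e-\bar A)\nabla u\cdot e={}&-\int(q-\bar q)\cdot(u\otimes\nabla\zeta)+\int A^\e\nabla u\cdot(\psi\otimes\nabla\zeta)\\
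&-\int\psi\cdot\big(\zeta F+(\zeta+\partial_t\zeta)u\big).
\end{align*}
By Lemma \ref{corr}, each term on the right is bounded by $C\omega_1(\e)N$.

\emph{Step 2.} It remains to find $\hat A$ such that $|\hat A-\bar A(1/r)|\le C\omega_1(1/r)$ for all $r>0$.

Let $u_L$ solve $(\partial_t+\cL_1)u_L=0$ in $U=Q_L(0)$ with the initial-Dirichlet data of the linear function $ex$. Define a matrix $A_L$ by $A_Le=\fint_UA\nabla u_L$. We have $\fint_U\nabla u_L=e$, and testing with $u_L-ex$ gives $\fint_UA\nabla u_L\cdot(\nabla u_L-e)\le0$. Thus
\[
\mu|e|^2\le\mu\fint_U|\nabla u_L|^2\le A_Le\cdot e\le\mu^{-1}|e|\Big(\fint_U|\nabla u_L|^2\Big)^{1/2}.
\]
It follows that $(\fint_U|\nabla u_L|^2)^{1/2}\le\mu^{-2}|e|$, and that $A_L$ satisfies the two bounds claimed for $\hat A$. Let $\hat A$ be a limit point of $A_L$ as $L\to\infty$.

Fix $r$, let $L>r$, and put $E=(A-\bar A(1/r))\nabla u_L$. By Fubini's theorem $\int_{U^r}K_rE=\int_U\theta E$, where $0\le\theta\le1$ and $\theta=1$ outside a subset of $U$ of relative measure at most $Cr/L$. By Step 1, \eqref{key2} holds with $\bar A$ in place of $\hat A$. The Cauchy--Schwarz inequality now gives
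\[
|A_Le-\bar A(1/r)e|=\Big|\fint_UE\Big|\le C\{\omega_1(1/r)+(r/L)^{1/2}\}|e| .
\]
Let $L\to\infty$ along the sequence that defines $\hat A$.
\end{proof}

\begin{remark}
Suppose that $(\partial_t+\cL_\e)u_\e=F$ and $\nabla u_\e\rightharpoonup\nabla u_0$ in $L^2$. Then \eqref{key} shows that $A^\e\nabla u_\e\rightharpoonup\hat A\nabla u_0$. This property characterizes the homogenized matrix, so $\hat A$ is the matrix of \cite{ZKO,GShi}.
\end{remark}

\section{Convergence rates and proof of Theorem \ref{T3}}

In this section $D$ is a bounded open set satisfying \eqref{hardy}, and $U=D\times(T_0,T_1)$. Constants depend only on $d,m,\mu,H$ and an upper bound for $\diam D$. We write $\|\cdot\|$ for the norm of $L^2(\R^{d+1})$, with functions extended by zero.

Given $G\in L^2(U)$ with $\|G\|=1$, let $\varphi\in L^2(\R;H^1_0(D))$ solve
\begin{equation}\label{dual}
(-\partial_t+\cL_0^*)\varphi=G\quad\text{in }D\times\R,\qquad\varphi=0\quad\text{for }t\ge T_1 .
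\end{equation}
By \eqref{energy}, $\|\varphi\|+\|\nabla\varphi\|\le C$.

\begin{lemma}\label{split}
There is $\beta\in(0,1)$ with the following property. For each $\ell\in(0,1]$ there is $\Phi\in W$, vanishing outside $\{x\in D:\delta(x)\ge\ell\}\times(-\infty,T_1]$, such that
\[
\|\nabla\varphi-\Phi\|\le C\ell^\beta,\qquad\|\Phi\|_W\le C\ell^{-1}.
\]
\end{lemma}

\begin{proof}
Let $\sigma=(\delta+\ell)^{-\beta}$, $\phi=\sigma\varphi$ and $P=\phi\otimes\nabla\sigma/\sigma$. By \eqref{hardy}, $\|P\|\le\beta H\|\nabla\phi\|$. Test \eqref{dual} with $\sigma^2\varphi$. The time derivative contributes zero, and since $\sigma\delta\le C$,
\[
\int\hat A^*(\nabla\phi-P)\cdot(\nabla\phi+P)=\int G\cdot\sigma\phi\le C\|\phi/\delta\|\le C\|\nabla\phi\| .
\]
For small $\beta$ the left-hand side is at least $\frac\mu2\|\nabla\phi\|^2$. Hence $\|\sigma\nabla\varphi\|+\|\sigma\varphi/\delta\|\le C$, and in particular
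\begin{equation}\label{layer}
\|\nabla\varphi\|_{L^2(\{\delta<3\ell\})}+\ell^{-1}\|\varphi\|_{L^2(\{\delta<3\ell\})}\le C\ell^\beta .
\end{equation}

Choose $\theta\in C_0^\infty(D)$ with $\theta=0$ where $\delta\le\ell$, $\theta=1$ where $\delta\ge3\ell$, and $|\nabla^j\theta|\le C\ell^{-j}$ for $j\le2$. Put $\Phi=\nabla(\theta\varphi)$. The first bound follows from \eqref{layer}. So does the estimate $\|(-\partial_t+\cL_0^*)(\theta\varphi)\|\le C\ell^{-1}$ in $\R^{d+1}$. By Plancherel's theorem, $\|\nabla^2(\theta\varphi)\|+\|\partial_t(\theta\varphi)\|\le C\ell^{-1}$, which gives the second bound.
\end{proof}

\begin{theorem}\label{comp}
Let $(\partial_t+\cL_\e)u=F$ and $(\partial_t+\cL_0)v=F$ in $U$, with the same initial-Dirichlet data. Then, with $\gamma=\beta/3$,
\[
\|u-v\|_{L^2(U)}\le C\omega_\gamma(\e)N,\qquad N=\|\nabla u\|_{L^2(U)}+\|F\|_{L^2(U)} .
\]
\end{theorem}

\begin{proof}
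Let $w=u-v$ and $E=(A^\e-\hat A)\nabla u\,\mathbf 1_U$. Then $(\partial_t+\cL_0)w=\dv E$ in $U$, so $\|w\|\le C\|E\|\le CN$. We may therefore assume that $w\ne0$, and consider only $R\ge1$ with $h=\e R\le1$. Taking $G=w/\|w\|$ in \eqref{dual}, we get
\begin{equation}\label{duality}
\|w\|=-\int E\cdot\nabla\varphi .
\end{equation}
For $0<r\le\ell\le1$ and $\Phi$ as in Lemma \ref{split}, write
\[
\int E\cdot\nabla\varphi=\int E\cdot(\nabla\varphi-\Phi)+\int(E-K_rE)\cdot\Phi+\int_{t<T_0+r^2}K_rE\cdot\Phi+\int_{t>T_0+r^2}K_rE\cdot\Phi .
\]
The first term is bounded by $C\ell^\beta N$. The second is an average of the integrals $\int E\cdot(\Phi-\Phi(\cdot-Z))$ over $|Z|_*\le r$, so \eqref{W} bounds it by $C(r/\ell)N$. In the third, $K_rE=0$ for $t<T_0$, so this term is at most
\[
\|E\|\,r\sup_t\|\Phi(\cdot,t)\|_{L^2}\le C(r/\ell)N .
\]
In the fourth, $\Phi$ vanishes outside $U^r$ and $\|\Phi\|\le C$, so \eqref{key2} bounds it by $C\omega_1(\e/r)N$. Altogether
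\[
\|w\|\le C\{\ell^\beta+r/\ell+\rho(R)+h/r\}N .
\]
Take $\ell=h^{1/3}$ and $r=h^{2/3}$, and then the infimum over $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Since $(\partial_t+\cL_\e)(u_\e-u_0)=\dv((A^\e-\hat A)\nabla u_0)$, estimate \eqref{energy} gives $\|\nabla u_\e\|\le C\|\nabla u_0\|$. Now apply Theorem \ref{comp} with $D=\Omega$.
\end{proof}

\begin{remark}\label{half}
If $\Omega$ is $C^{1,1}$, then Theorem \ref{T3} holds with $\gamma=1/2$. This fact is not used elsewhere. To prove it, keep the notation above with $U=\Omega_T$, and let $\tilde\delta$ be the $|\cdot|_*$-distance to $\partial U$. The classical estimate $\|\nabla^2\varphi\|_{L^2(\Omega\times\R)}+\|\partial_t\varphi\|\le C$ and the trace inequalities give $\|\nabla\varphi\|_{L^2(U\cap\{\tilde\delta<\ell\})}\le C\ell^{1/2}$. Summing over $\ell=2^kh$, $k\ge0$, we find
\[
\|\min\{1,h/\tilde\delta\}\nabla\varphi\|_{L^2(U)}\le Ch^{1/2}.
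\]
Take a Whitney covering of $U$ by cylinders $Q^j\subset U$ with bounded overlap and radii $r_j\approx\min\{\tilde\delta,h^{1/2}\}$, and an associated partition of unity $\zeta_j$. Let $p_j=\fint_{Q^j}\nabla\varphi$. By \eqref{duality},
\[
\|w\|\le\sum_j|p_j|\,\Big|\int\zeta_jE\Big|+\sum_j\int_{Q^j}|E|\,|\nabla\varphi-p_j| .
\]
By \eqref{key}, the first sum is at most
\[
CN\big\|(\rho(R)+h^{1/2}+\min\{1,h/\tilde\delta\})\nabla\varphi\big\|_{L^2(U)}\le CN(\rho(R)+h^{1/2}).
\]
Applying \eqref{poin} to $\nabla\varphi$ with time reversed gives $\|\nabla\varphi-p_j\|_{L^2(Q^j)}\le Cr_j\{\|\nabla^2\varphi\|_{L^2(Q^j)}+\|G\|_{L^2(Q^j)}\}$. So the second sum is at most $CNh^{1/2}$.
\end{remark}

\section{Lipschitz estimates and proofs of Theorems \ref{T5} and \ref{T6}}

We return to the local setting of Section \ref{S2}, with all cylinders centered at one point $X\in\overline\Omega\times\R$. Let $\gamma$ be the exponent of Theorem \ref{comp} for the common Hardy constant of the sets $\Omega\cap B(x,r)$. The next lemma does not assume \eqref{dini}.

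\begin{lemma}\label{iter}
Let $(\partial_t+\cL_\e)u=F+\dv f$ in $\Omega_R$ and $u=g$ on $\Delta_R$. Put $r_k=2^{-k}R$, and let $(\lambda_k)$ be either of the sequences
\[
\text{\rm(a)}\quad\lambda_k=\omega_\gamma(\e/r_k),\qquad\qquad\text{\rm(b)}\quad\lambda_k=\sup_{Q_{r_k}(X)}|A^\e-A^\e(X)| .
\]
Then $\|\nabla u\|_{r_k}\le CN_k$ for all $k\ge0$, where $C=C(d,m,\mu,\eta,\Omega)$ and
\[
N_0=\|\nabla u\|_R+R^{-1}\{\|u\|_R+\|g\|_{C^{1+\eta}(\Delta_R)}\},\qquad N_{k+1}=(1+C\lambda_k)N_k+b(r_k).
\]
\end{lemma}

\begin{proof}
Let $A^0=\hat A$ in case (a) and $A^0=A^\e(X)$ in case (b). Let $v_k$ solve $\partial_tv_k=\dv(A^0\nabla v_k)$ in $\Omega_{r_k}$ with the initial-Dirichlet data of $u$. Put $M_k=\|\nabla u\|_{r_k}$ and $e_k=\lambda_kM_k+b(r_k)$. We claim that
\begin{equation}\label{approx}
r_k^{-1}\|u-v_k\|_{r_k}\le Ce_k .
\end{equation}
In case (b) this follows from \eqref{energy}, because
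\[
(\partial_t-\dv A^0\nabla)(u-v_k)=F+\dv\big(f+(A^\e-A^0)\nabla u\big).
\]
In case (a), let $z$ solve $(\partial_t+\cL_\e)z=F+\dv f$ in $\Omega_{r_k}$ with zero data. Estimate $z$ by \eqref{energy}, and apply Theorem \ref{comp}, rescaled, to $u-z$ and $v_k$. This proves \eqref{approx}.

Let $L_k=\|\nabla v_k\|_{L^\infty(\Omega_{r_{k+1}})}$. The difference $v_{k+1}-v_k$ solves the constant-coefficient system in $\Omega_{r_{k+1}}$ and vanishes on $\Delta_{r_{k+1}}$. So \eqref{schauder} and \eqref{approx} give
\[
L_0\le C(N_0+e_0),\qquad L_{k+1}\le L_k+C(e_k+e_{k+1}).
\]
Next, $u-v_k$ vanishes on $\Delta_{r_k}$ and satisfies
\[
(\partial_t+\cL_\e)(u-v_k)=F+\dv\big(f+(A^\e-A^0)\nabla v_k\big).
\]
Hence \eqref{cacc} in $\Omega_{r_{k+1}}$ and \eqref{approx} give $M_{k+2}\le C(L_k+e_k)$. Since also $M_0+M_1\le CN_0$, we conclude that
\[
M_k\le C\Big\{N_0+\sum_{j<k}\big(\lambda_jM_j+b(r_j)\big)\Big\}\qquad\text{for all }k\ge0 .
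\]
With this constant $C$, induction on $k$ gives $M_k\le CN_k$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{T5} and \ref{T6}]
Use case (a) of Lemma \ref{iter} with $f=0$. By \eqref{dini},
\[
\sum_{r_k\ge\e}\lambda_k\le\sum_{j\ge0}\omega_\gamma(2^{-j})\le\sum_{j\ge0}\big(\rho(2^{j/2})+2^{-j\gamma/2}\big)\le C .
\]
By H\"older's inequality, $b(r_k)\le C2^{-k(1-(d+2)/p)}R(\fint_{\Omega_R}|F|^p)^{1/p}$, which is summable in $k$. Therefore
\begin{equation}\label{lip}
\|\nabla u_\e\|_r\le C\Big\{N_0+R\Big(\fint_{\Omega_R}|F|^p\Big)^{1/p}\Big\}\qquad\text{for }\e\le r\le R .
\end{equation}

It remains to remove $\|u_\e\|_R$ from $N_0$. For Theorem \ref{T5}, take $\Omega=\R^d$, subtract from $u_\e$ its mean over $Q_R$, and use \eqref{poin}. For Theorem \ref{T6}, integration along vertical segments in a boundary chart gives
\[
\|u_\e\|_{cR}\le C\{R\|\nabla u_\e\|_R+\|g\|_{L^\infty(\Delta_R)}\}
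\]
for some $c=c(\Omega)\in(0,1)$. If $r\le cR$, apply \eqref{lip} with $cR$ in place of $R$. If $r>cR$, the estimate is trivial.
\end{proof}

\section{H\"older estimates and proofs of Theorems \ref{T1} and \ref{T2}}

Without \eqref{dini}, the numbers $\lambda_k$ need not be summable. They are still small at scales far from $\e$, and this is enough for H\"older continuity. Put $c_r=\fint_{Q_r}u$ if $\Delta_r=\emptyset$, and $c_r=0$ otherwise.

\begin{lemma}\label{camp}
Let $(\partial_t+\cL_\e)u=F+\dv f$ in $\Omega_R$ and $u=0$ on $\Delta_R$. Let $0<\alpha<1$, and suppose that $b(r)\le Kr^{\alpha-1}$ for $0<r\le R$. Then
\[
\|u-c_r\|_r\le Cr^\alpha\{R^{-\alpha}\|u\|_R+K\}\qquad\text{for }0<r\le R,
\]
where $C=C(d,m,\alpha,A,\Omega)$.
\end{lemma}

\begin{proof}
Let $J(r)=r^{-\alpha}\|u-c_r\|_r+K$. It suffices to show that $J(r)\le CJ(R)$. By splitting the interval $[r,R]$ at $\e$, we may assume that either $\e\le r$ or $R\le\e$. We may also assume that $r\le R/4$, since otherwise the claim is immediate.

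Apply Lemma \ref{iter} to $u-c_R$ in $\Omega_{R/2}$, using (a) if $\e\le r$ and (b) if $R\le\e$. Put $a_k=r_k^{1-\alpha}N_k$. Then $a_0\le CJ(R)$ by \eqref{cacc}, and
\[
a_{k+1}\le2^{\alpha-1}(1+C\lambda_k)a_k+K .
\]
Consider the indices with $r_k\ge2r$. The numbers $\lambda_k$ are bounded. In case (a), $r_k\ge\e$, and $\lambda_k$ is small when $r_k/\e$ is large. In case (b), $r_k\le\e$, and $\lambda_k$ is small when $r_k/\e$ is small, because $A$ is uniformly continuous. In both cases, therefore,
\[
2^{\alpha-1}(1+C\lambda_k)\le2^{(\alpha-1)/2}<1
\]
for all but $n_0$ of these indices, where $n_0=n_0(\alpha,A,\Omega)$. Hence $a_k\le C(a_0+K)$, and so $\|\nabla u\|_{2r}\le Cr^{\alpha-1}J(R)$. Now \eqref{poin} or \eqref{poin2} gives $J(r)\le CJ(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For each $X\in Q_R$, apply Lemma \ref{camp} with $\Omega=\R^d$ in $Q_R(X)\subset Q_{2R}$. The theorem follows from Campanato's characterization of H\"older continuity \cite{Lie}.
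\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Denote the right-hand side of the asserted estimate by $CK$, and extend all functions by zero to $t<0$. We remove $F$ and $g$ by means of the heat equation. We claim that $(\partial_t-\Delta)z=F$ has a solution in $\Omega_T$, with lateral data $g$ and zero initial data, such that
\begin{equation}\label{z}
\|z\|_{\Lambda^{\alpha,\alpha/2}(\Omega_T)}\le CK,\qquad\|\nabla z\|_r\le CKr^{\alpha-1}
\end{equation}
for all $r\le1$ and all centers in $\overline{\Omega_T}$.

If $F=0$, this follows from \eqref{heatg}. By linearity we may thus assume that $g=0$. By truncating $F$ and passing to the limit, we may also assume that $F$ is bounded. Then $z(X)=\int\Gamma(X,Y)F(Y)\,dY$, where $\Gamma$ is the Dirichlet heat kernel of $\Omega$. The maximum principle and \eqref{schauder} give, for points of $\Omega_T$,
\[
0\le\Gamma(X,Y)\le\frac{C}{|X-Y|_*^{d}},\qquad|\Gamma(X,Y)-\Gamma(X',Y)|\le\frac{C\ell}{|X-Y|_*^{d+1}},
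\]
where the second bound holds when $\ell=|X-X'|_*\le|X-Y|_*/8$. Moreover $\int_{|Y-X|_*<r}|F|\le CKr^{d+\alpha}$ for all $r>0$. Summing over dyadic annuli, we obtain
\[
|z(X)-z(X')|\le CK\Big\{\sum_{2^j\le\ell}2^{j\alpha}+\ell\sum_{2^j>\ell}2^{j(\alpha-1)}\Big\}\le CK\ell^\alpha .
\]
In particular $|z-c_{2r}|\le CKr^\alpha$ in $\Omega_{2r}$, where $c_{2r}$ is now formed from $z$. Test the equation with $\theta^2(z-c_{2r})$, where $\theta$ is a cutoff function for $Q_r$ in $Q_{2r}$. This gives
\[
\|\nabla z\|_r^2\le Cr^{-2}\|z-c_{2r}\|_{2r}^2+C\fint_{\Omega_{2r}}|F|\,|z-c_{2r}|\le CK^2r^{2\alpha-2},
\]
and \eqref{z} is proved.

The function $w=u_\e-z$ has zero initial-Dirichlet data and satisfies
\[
(\partial_t+\cL_\e)w=\dv\tilde f\quad\text{in }\Omega\times(-\infty,T),\qquad\tilde f=f+(A^\e-I)\nabla z .
\]
By \eqref{z}, $\|\tilde f\|_r\le CKr^{\alpha-1}$ for $r\le1$, and by \eqref{energy}, $\|w\|_{L^2(\Omega_T)}\le CK$. Lemma \ref{camp} with $R=1$ and Campanato's characterization yield $\|w\|_{\Lambda^{\alpha,\alpha/2}(\Omega_T)}\le CK$. Together with \eqref{z}, this proves the theorem.
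\end{proof}

\end{document}
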